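\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
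\newcommand{\ov}{\overline}

\title[Acyclic closures over a tensor product]{Acyclic closures over a Tor-independent tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_1,S_2$ be Tor-independent quotients of a local ring $R$. Ferraro, Gheibi, Jorgensen, Packauskas and Pollitz state that, under any one of three hypotheses, the homotopy Lie algebra of $S_1\otimes_RS_2$ is the pullback of those of $S_1$ and $S_2$ over that of $R$. As stated this is false: a line tangent to a parabola satisfies all three hypotheses but not the conclusion. We prove a corrected theorem by one short construction with acyclic closures. With no further hypothesis, the map to the pullback is surjective, and its kernel is an explicit finite dimensional space concentrated in even degrees. In the almost small case, tangency is the only obstruction to bijectivity. Whether the same holds in the other two cases is left open, and is shown to lie between two old questions.
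\end{abstract}

\maketitle

\section*{Introduction}

When two quotients of a local ring are Tor-independent, resolutions attached to them can be tensored together to study their intersection. Here we apply this principle to the resolutions of the residue field.

Let $(R,\m,k)$ be a commutative noetherian local ring, and let $\vp_i\colon R\to S_i=R/I_i$, for $i=1,2$, be surjective local maps with $\Tor^R_{>0}(S_1,S_2)=0$. Put $S=S_1\otimes_RS_2$. The homotopy Lie algebra $\pi(-)$ is a contravariant functor, so there is a natural map of graded Lie algebras
\[
\sigma\colon \pi(S)\longrightarrow \pi(S_1)\times_{\pi(R)}\pi(S_2)\,.
\]
The main theorem of Ferraro, Gheibi, Jorgensen, Packauskas and Pollitz \cite[Theorem~1]{FGJPP} claims that $\sigma$ is bijective in each of the following cases:
\begin{enumerate}
\item the characteristic of $k$ is zero;
\item some $\vp_i$ is almost small, that is, $\pi^{\geqslant2}(\vp_i)$ is surjective;
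\item both $\vp_1$ and $\vp_2$ have finite weak category.
\end{enumerate}

\emph{That statement is false, so it cannot be proved at its stated strength.} The ideals $(x)$ and $(x-y^2)$ of $\mathbb{Q}[[x,y]]$ satisfy all three conditions, yet $\pi^2(S)$ is nonzero and the pullback vanishes in degree two; see Example~\ref{ex:tangent}. What goes wrong there is tangency, which is measured by the number
\[
d=\dim_k(\ov I_1\cap\ov I_2)\,,\qquad\text{where}\quad \ov I_i=(I_i+\m^2)/\m^2\,.
\]
Our main result replaces the claim. It uses none of the three conditions, and it says exactly when $\sigma$ is bijective.

\begin{introthm}\label{thm1}
Let $\vp_1,\vp_2$ be any Tor-independent pair as above, and consider the graded vector space
\[
C=\pi(R)\big/\big(\im\pi(\vp_1)+\im\pi(\vp_2)\big)\,.
\]
For every $n$ there is an exact sequence
\[
0\longrightarrow C^{n-1}\longrightarrow\pi^n(S)\xrightarrow{\ \sigma\ }\pi^n(S_1)\times_{\pi^n(R)}\pi^n(S_2)\longrightarrow0\,.
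\]
Thus $\sigma$ is an isomorphism of graded Lie algebras if and only if $C=0$. Moreover, $C$ is finite dimensional and concentrated in odd degrees, and $\dim_kC^1=d$.
\end{introthm}

In particular, $\sigma$ is always surjective, and it is bijective in all odd degrees and all large degrees. Case (2) is settled completely, together with the corresponding correction of \cite[Theorem~2]{FGJPP}.

\begin{introthm}\label{thm2}
Assume in addition that some $\vp_i$ is almost small, or that $R$ is a complete intersection. Then $\Ker\sigma$ is a central subspace of $\pi^2(S)$ of dimension $d$. Hence $\sigma$ is an isomorphism if and only if $d=0$, as happens when some $I_i$ lies in $\m^2$. The Poincar\'e series of $k$ satisfy
\[
\PP^S_k(t)=\frac{\PP^{S_1}_k(t)\cdot\PP^{S_2}_k(t)}{(1-t)^d\cdot\PP^R_k(t)}\,.
\]
\end{introthm}

In cases (1) and (3) one may hope that adding the hypothesis $d=0$ also restores the claim. \emph{We neither prove nor disprove this.} Theorem~\ref{thm1} yields all of it except injectivity in finitely many even degrees $\geqslant4$. We show that a proof of the remainder would answer a question of Avramov on flat maps, while a counterexample would answer a question on the center of $\pi(S)$.

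The earlier results in this direction are Avramov's, for regular $R$ with a condition on the ideals \cite{tensor}, and for a small map $\vp_i$ \cite{small}. They use spectral sequences and the structure theory of Hopf algebras. The idea of tensoring DG algebra resolutions and reading off indecomposables is taken from \cite{FGJPP}. There it is applied to minimal models over Cohen presentations. That route needs the comparison and structure theorems of Avramov and Iyengar \cite[Theorems~3.4 and~4.11]{AI} and results of Briggs \cite{Briggs}, and it has separate arguments for degree one, for case (2), and for cases (1) and (3).

We tensor the acyclic closures of $k$ instead. One argument then covers all degrees and all characteristics, and none of the tools just listed is needed. Beyond the formal properties of acyclic closures, the only input to Theorem~\ref{thm1} is their minimality, due to Gulliksen and Schoeller. The construction is a reduction to the diagonal, modeled on the Mayer--Vietoris sequence of a homotopy pullback in topology. The finiteness of $C$ is proved by a nilpotence argument of the kind used by Gulliksen \cite{Gul71}, Avramov \cite{flat} and Andr\'e \cite{Andre}.

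Section~\ref{sec:background} collects the facts we use. Section~\ref{sec:pairs} contains the counterexample and three short lemmas, and Theorem~\ref{thm1} is proved in Section~\ref{sec:main}. Section~\ref{sec:cases} returns to conditions (1)--(3), and Section~\ref{sec:applications} treats Poincar\'e series and Tor algebras.

\section{Acyclic closures and homotopy Lie algebras}\label{sec:background}

All local rings are commutative and noetherian with residue field $k$, and local maps induce the identity on $k$. Fix such a ring $(R,\m,k)$. The material below is standard; see \cite[Sections~6 and~10]{IFR} and \cite[Chapter~1]{GL}.

\begin{chunk}\label{c:ext}
A \emph{$\Gamma$-extension} of $R$ is a DG algebra $E=R\langle X\rangle$ obtained by adjoining exterior variables in odd degrees and divided power variables in positive even degrees. We require each $X_n$ to be finite and $\del(X_1)\subseteq\m$. Morphisms are required to preserve divided powers. A further extension $E\langle Y\rangle$ is a semifree DG $E$-module, so $-\otimes_EE\langle Y\rangle$ preserves exact DG modules and quasi-isomorphisms.

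Let $E^{(2)}$ be the $R$-span of all products of two elements of positive degree and all divided powers $a^{(j)}$ with $j\geqslant2$. The \emph{indecomposables}
\[
\ind E=E/(E_0+\m E+E^{(2)})
\]
form a complex of $k$-spaces with basis $X$, functorial in $E$.
\end{chunk}

\begin{chunk}\label{c:variables}
Any set $W$ of homogeneous elements of $E$ that lifts a basis of $\ind E$ can serve as the set of variables. Indeed, the map to $E$ from the free divided power algebra on $W$ is surjective, by induction on the degree and Nakayama's lemma. In each degree its source and target are free $R$-modules of the same finite rank, so it is bijective.
\end{chunk}

\begin{chunk}\label{c:closure}
Let $T$ be a nonzero quotient ring of $\hh_0(E)$. Killing minimal generators of homology, one degree at a time, produces an extension $E\langle Y\rangle$ with homology $T$, called an \emph{acyclic closure} of $T$ over $E$. We use two facts.
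\begin{enumerate}
\item[(a)] An extension $E\langle Y\rangle$ with homology $T$ is an acyclic closure if and only if the complex $kY=\ind E\langle Y\rangle/\ind E$ has zero differential \cite[Lemma~6.3.2]{IFR}.
\item[(b)] An acyclic closure $A$ of $k$ over $R$ satisfies $\del(A)\subseteq\m A$ \cite{Gul68,Schoeller}. Consequently, every cycle of positive degree in $A$ lies in $\m A$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{c:pi}
With $A$ as in \ref{c:closure}(b), one has $k\otimes_RA=\Tor^R(k,k)$. Set $\pi_*(R)=\ind A$; in degree one this is $\m/\m^2$. The \emph{homotopy Lie algebra} $\pi(R)$ is, as a graded vector space, the dual of $\pi_*(R)$.

A local map $\vp\colon R\to R'$ lifts to a morphism $\alpha$ between the acyclic closures of $k$. The map $\pi_*(\vp)=\ind\alpha$ does not depend on the lift, and its dual is the morphism of graded Lie algebras $\pi(\vp)\colon\pi(R')\to\pi(R)$; see \cite[Section~10.2]{IFR}. Nothing else about the Lie structure will be needed.
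\end{chunk}

\section{Tor-independent pairs}\label{sec:pairs}

We keep the notation of the introduction, and begin with the counterexample.

\begin{example}\label{ex:tangent}
Let $k$ be any field, $R=k[[x,y]]$, $I_1=(x)$ and $I_2=(x-y^2)$. Both $S_i$ are isomorphic to $k[[y]]$. The pair is Tor-independent, because $x$ acts on $S_2$ as the nonzerodivisor $y^2$.

The rings $R,S_1,S_2$ are regular, so their homotopy Lie algebras live in degree one. In particular, both $\vp_i$ are almost small. Both also have finite weak category: that condition concerns only the variables of degree $\geqslant2$ in a minimal model of $\vp_i$, and here the minimal models are Koszul complexes. For $k=\mathbb Q$, conditions (1), (2) and (3) therefore all hold.

However, $S=k[[y]]/(y^2)$ has acyclic closure $S\langle u,v\mid \del u=y,\ \del v=yu\rangle$. Thus
\[
\pi^2(S)\cong k\qquad\text{and}\qquad \pi^2(S_1)\times_{\pi^2(R)}\pi^2(S_2)=0\,.
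\]
\end{example}

\begin{remark}
The proof of \cite[Lemma~2.5]{FGJPP} passes from $I_1\cap I_2\subseteq\m^2$ to $\ov I_1\cap\ov I_2=0$. In the example the first condition holds and the second does not.
\end{remark}

\begin{notation}\label{notation}
Let $A,A_1,A_2$ be acyclic closures of $k$ over $R,S_1,S_2$, and let $\alpha_i\colon A\to A_i$ lift $\vp_i$. Consider the morphism
\[
f=\alpha_1\otimes\alpha_2\colon\ D=A\otimes_RA\longrightarrow B=A_1\otimes_RA_2\,.
\]
Here $D$ is a $\Gamma$-extension of $R$ and $B$ is a $\Gamma$-extension of $S$, with $\del(B)\subseteq\m B$ and
\[
\ind D=\pi_*(R)\oplus\pi_*(R)\,,\qquad \ind B=\pi_*(S_1)\oplus\pi_*(S_2)\,.
\]
Define
\[
\delta\colon\pi_*(R)\to\pi_*(S_1)\oplus\pi_*(S_2)\,,\qquad u\mapsto\big(\pi_*(\vp_1)u,\,-\pi_*(\vp_2)u\big)\,.
\]
The dual of $\Ker\delta$ is $C$, and the dual of $\Coker\delta$ is $\pi(S_1)\times_{\pi(R)}\pi(S_2)$.
\end{notation}

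Tor-independence enters the proof only through the next lemma.

\begin{lemma}\label{l:quism}
The morphism $f$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Factor $f$ as $A\otimes_RA\to A\otimes_RA_2\to A_1\otimes_RA_2$. The first map is a quasi-isomorphism, since $\alpha_2$ is one and $A$ is a bounded below complex of free $R$-modules. The cone $M$ of $\alpha_1$ is exact and bounded below, and $\Tor^R_{>0}(M_n,S_2)=0$ for each $n$. Hence $M\otimes_RS_2$ is exact. So is $(M\otimes_RS_2)\otimes_{S_2}A_2$, which is the cone of the second map.
\end{proof}

\begin{lemma}\label{l:cycles}
For each homogeneous $u\in\pi_*(R)$ there is a cycle $z\in D$ whose class in $\ind D$ is $(u,-u)$. The class of $f(z)$ in $\ind B$ is then $\delta(u)$.
\end{lemma}

\begin{proof}
The map $D\to A\otimes_Rk$ is a quasi-isomorphism and its target has zero differential, so every element of the target is the image of a cycle. Thus some cycle $z$ has class $(u,v)$ for some $v$. The multiplication $\mu\colon D\to A$ takes $z$ to a cycle with class $u+v$. By \ref{c:closure}(b) this cycle lies in $\m A$, so $u+v=0$.
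\end{proof}

The last lemma is a familiar one; it lets us set variables equal to zero.

\begin{lemma}\label{l:reduce}
Let $E$ be a $\Gamma$-extension of $R$ with zero differential. Let $M$ be a nonnegatively graded DG $E$-module whose underlying graded module has the form $E\otimes_RV$. If $M$ is exact, then so is $\ov M=M/E_{>0}M$.
\end{lemma}

\begin{proof}
The subcomplexes $E_{\geqslant i}M$ filter $M$, finitely in each degree. The quotients $E_i\otimes_R\ov M$ are direct sums of copies of $\ov M$ shifted up by $i$. If $\hh_{<n}(\ov M)=0$, it follows that $\hh_{n-1}(E_{>0}M)=0$. The exact sequence
\[
\hh_n(M)\to\hh_n(\ov M)\to\hh_{n-1}(E_{>0}M)
\]
then gives $\hh_n(\ov M)=0$, and we conclude by induction on $n$.
\end{proof}

\section{The acyclic closure over the tensor product}\label{sec:main}

We turn $B$ into an acyclic closure of $k$ over $S$. One variable is removed for each basis element of $\im\delta$, and one is added for each basis element of $\Ker\delta$.

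\begin{proof}[Proof of Theorem~\ref{thm1}]
Extend a homogeneous basis of $\Ker\delta$ to one of $\pi_*(R)$, and lift it to cycles of $D$ by Lemma~\ref{l:cycles}. Let $Z$ be the set of cycles coming from $\Ker\delta$ and $Z'$ the set of the others. Put $\Lambda=R\langle Z\rangle$ and $\Lambda'=R\langle Z'\rangle$, with zero differentials.

\smallskip
\emph{Step 1: removing variables.}
The classes of $Z\cup Z'$ and of the variables of $1\otimes A$ form a basis of $\ind D$. The classes of $f(Z')$ form a basis of $\im\delta$, which a set $W\subseteq B$ completes to a basis of $\ind B$. By \ref{c:variables},
\[
D=\Lambda'\otimes_R(A\otimes_R\Lambda)\qquad\text{and}\qquad B=\Lambda'\otimes_RS\langle W\rangle\,,
\]
the first as DG algebras and the second as graded algebras, with $\Lambda'$ acting on $B$ through $f$. Set $\ov B=B/\Lambda'_{>0}B$. This is a $\Gamma$-extension of $S$ on the variables $W$, with
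\[
\del(\ov B)\subseteq\m\ov B\qquad\text{and}\qquad\ind\ov B=\Coker\delta\,.
\]
The cone of $f$ is exact by Lemma~\ref{l:quism}. Applying Lemma~\ref{l:reduce} to it, with $E=\Lambda'$, shows that $f$ induces a quasi-isomorphism
\[
\ov f\colon A\otimes_R\Lambda\xrightarrow{\ \simeq\ }\ov B\,.
\]

If $C=0$, then $\Lambda=R$, so $\ov B$ is an acyclic closure of $k$ over $S$ and $\pi_*(S)=\Coker\delta$. This is already the pullback formula. The remaining steps deal with the error term.

\smallskip
\emph{Step 2: adding variables.}
Let $L=\Lambda\langle Y\rangle$ be any acyclic closure of $R$ over $\Lambda$, and set
\[
G=\ov B\otimes_\Lambda L=\ov B\langle Y\rangle\,.
\]
Tensoring $\ov f$ with $L$ over $\Lambda$ gives $G\simeq A\otimes_RL\simeq k$.

For $y\in Y$, the class of $\del(y)$ in $\ind L$ lies in $kZ$, by \ref{c:closure}(a). The elements of $Z$ map to zero in $\ind G$, because they come from $\Ker\delta$. Since also $\del(\ov B)\subseteq\m\ov B$, the complex $\ind G$ has zero differential. By \ref{c:closure}(a) again, $G$ is an acyclic closure of $k$ over $S$, and so
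\[
\pi_*(S)=\Coker\delta\oplus kY\,.
\]
The morphisms $A_i\to B\to G$ lift the maps $S_i\to S$. Hence $\sigma$ is dual to the inclusion of the first summand. It is therefore surjective, with kernel dual to $kY$.

\smallskip
\emph{Step 3: the set $Z$ is finite and its elements have odd degree.}
We first show that, for $j$ large, every cycle in $\m^j\ov B$ is a boundary in $\ov B$. As $\hh_0(\ov B)=k$, the subalgebra $K=S\langle W_1\rangle$ is the Koszul complex on a generating set of $\m S$. Following Serre \cite{Serre}, consider its DG ideal
\[
J=\textstyle\bigoplus_i\m^{j-i}K_i\,.
\]
For $j$ large, the Artin--Rees lemma writes each cycle of $J_i$ as $\sum_{w\in W_1}\del(w)c_w$ with cycles $c_w\in\m^{j-i-1}K_i$. This is the boundary of $\sum wc_w\in J_{i+1}$, so $J$ is exact. Hence $J\ov B\cong J\otimes_K\ov B$ is exact as well, and it contains $\m^j\ov B$.

Now let $z\in Z$. By \ref{c:closure}(b) applied to $G$, the cycle $\ov f(z)$ lies in $\m G\cap\ov B=\m\ov B$. The rules for divided powers of sums and of scalar multiples then give
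\[
\ov f\big(z_1^{(a_1)}\cdots z_r^{(a_r)}\big)\in\m^{a_1+\dots+a_r}\ov B
\]
for each monomial of the standard basis of $\Lambda$. These monomials are nonzero in $\hh(A\otimes_R\Lambda)=k\otimes_R\Lambda$, and $\ov f$ is a quasi-isomorphism. So each of them satisfies $a_1+\dots+a_r<j$. Thus $Z$ has no element of even degree, and has fewer than $j$ elements. That is, $C$ is finite dimensional and concentrated in odd degrees.

\smallskip
\emph{Step 4: counting the new variables.}
For $z$ of odd degree, $R\langle z,y\mid\del z=0,\ \del y=z\rangle$ has homology $R$, because $\del(y^{(a)})=zy^{(a-1)}$. By Step~3 and \ref{c:closure}(a), we may take for $L$ the tensor product of these algebras over all $z\in Z$. Then $kY_n\cong(\Ker\delta)_{n-1}$, and Step~2 yields the asserted exact sequence.

Finally, the kernel of $\pi_1(\vp_i)$ is $\ov I_i$, so $(\Ker\delta)_1=\ov I_1\cap\ov I_2$ and $\dim_kC^1=d$.
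\end{proof}

\section{Almost small maps, characteristic zero and weak category}\label{sec:cases}

The next result is Theorem~\ref{thm2}, apart from the formula for Poincar\'e series.

\begin{corollary}\label{cor:almostsmall}
If some $\vp_i$ is almost small, or $R$ is a complete intersection, then $C=C^1$, and $\Ker\sigma$ is a central subspace of $\pi^2(S)$ of dimension $d$.
\end{corollary}

\begin{proof}
In the first case $C^{\geqslant2}=0$ by definition. In the second, $\pi^{\geqslant3}(R)=0$ by \cite[Theorem~7.3.3]{IFR}, and $C^2=0$ by Theorem~\ref{thm1}. In both, Theorem~\ref{thm1} shows that $\Ker\sigma$ has dimension $d$ and lies in degree two. An ideal concentrated in one degree of a positively graded Lie algebra is central.
\end{proof}

What remains of the claim in \cite{FGJPP} is the following.

\begin{question}\label{question}
Suppose $d=0$. Is $\sigma$ injective when $k$ has characteristic zero, or when both $\vp_i$ have finite weak category?
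\end{question}

\begin{remark}
The proof of \cite[Theorem~4.5]{FGJPP} does not answer this. It takes the ordinary tensor product of minimal models of $S_1$ and $S_2$, over a minimal model of $R$, to be a resolution of $S$. Neither factor need be semifree, and the argument does not exclude a variable of the model of $R$ that is sent to zero in both. Such a variable would be a nonzero element of $\Ker\delta$.
\end{remark}

We place Question~\ref{question} between two older questions, both open as far as we know. One asks whether the center of the homotopy Lie algebra of a local ring lies in degrees one and two; see \cite{Jacobsson,Lofwall}. The other goes back to Avramov, and asks whether $\pi^{\geqslant2}(\phi)$ is surjective for every flat local map $\phi$; see \cite{flat,Andre}. The link between the two is the subject of \cite{Jacobsson}.

\begin{proposition}
If $d=0$ and $\sigma$ is not injective, then $\pi(S)$ has a nonzero central element of even degree at least four.
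\end{proposition}

\begin{proof}
By Theorem~\ref{thm1}, the ideal $\Ker\sigma$ is finite dimensional and lies in even degrees $\geqslant4$. Its elements of top degree are central.
\end{proof}

Maps of finite projective dimension have finite weak category \cite[Section~5]{AI}. By the next result, a positive answer to Question~\ref{question} in case (3) would therefore answer Avramov's question for complete rings with a common residue field. A positive answer in case (1) would do so in residual characteristic zero.

\begin{proposition}
Suppose $\sigma$ is injective for every Tor-independent pair with residue field $k$ for which $d=0$ and both $S_i$ have finite projective dimension over $R$. Then $\pi^{\geqslant2}(\phi)$ is surjective for every flat local map $\phi\colon P\to Q$ of complete local rings with residue field $k$.
\end{proposition}

\begin{proof}
We must show that $\pi_{\geqslant2}(\phi)$ is injective. First we reduce to the case where $\pi_1(\phi)$ is injective. Let $a_1,\dots,a_e$ generate the maximal ideal of $P$, and set
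\[
P'=P[t_1,\dots,t_e]/(t_i^2-a_i)\,,\qquad\phi'\colon P'\to Q\otimes_PP'\,.
\]
The $t_i$ generate the maximal ideal of $P'$, and $Q\otimes_PP'$ maps onto $T=k[t_1,\dots,t_e]/(t_i^2)$, so $\pi_1(\phi')$ is injective. The map $P\to P'$ is flat with fiber $T$, so \cite[Theorem~1.1]{flat} gives exact sequences
\[
\pi_{n+1}(T)\to\pi_n(P)\to\pi_n(P')\,.
\]
As $T$ is a complete intersection, the second map is injective for $n\geqslant2$. We may thus replace $\phi$ by the flat map $\phi'$.

Write $Q=P[[\boldsymbol x]]/\mathfrak a(\boldsymbol x)$, take a second copy $\boldsymbol y$ of the variables, and set
\[
R=P[[\boldsymbol x,\boldsymbol y]]\,,\qquad S_1=R/\mathfrak a(\boldsymbol x)R\cong Q[[\boldsymbol y]]\,,\qquad S_2=R/\mathfrak a(\boldsymbol y)R\cong Q[[\boldsymbol x]]\,.
\]
Let $F$ be the minimal free resolution of $Q$ over $P[[\boldsymbol x]]$. By flatness $k\otimes_PF$ is a minimal resolution over $k[[\boldsymbol x]]$, so $F$ is finite. Its extension to $R$ resolves $S_1$. Hence $S_1$ has finite projective dimension over $R$, and by symmetry so does $S_2$. The pair is Tor-independent because $Q[[\boldsymbol x]]$ is flat over $P[[\boldsymbol x]]$.

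In $\pi_1(R)=\pi_1(P)\oplus k\boldsymbol x\oplus k\boldsymbol y$, the space $\ov I_1$ has no $\boldsymbol y$-component and $\ov I_2$ has no $\boldsymbol x$-component. Their intersection thus lies in $\Ker\pi_1(\phi)=0$. So $d=0$, and the hypothesis together with Theorem~\ref{thm1} gives $\Ker\delta=0$.

Since $P$ is a retract of $R$, the map $\pi_*(P)\to\pi_*(R)$ is injective. It sends $\Ker\pi_*(\phi)$ into $\Ker\delta$, because both maps $P\to S_i$ factor through $\phi$. Hence $\pi_*(\phi)$ is injective.
\end{proof}

\section{Applications}\label{sec:applications}

In this section $\vp_1,\vp_2$ is an arbitrary Tor-independent pair.

\begin{corollary}\label{cor:series}
With $c_n=\dim_kC^n$, there is an equality
\[
\PP^S_k(t)=\frac{\PP^{S_1}_k(t)\cdot\PP^{S_2}_k(t)}{\PP^R_k(t)}\cdot\prod_{n\text{ odd}}\left(\frac{1+t^n}{1-t^{n+1}}\right)^{c_n},
\]
in which the product is finite.
\end{corollary}

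\begin{proof}
Write $\ve_n(-)=\dim_k\pi^n(-)$. By \ref{c:closure}(b), the Poincar\'e series of $k$ is the product of the factors $(1+t^n)^{\ve_n}$ for odd $n$ and $(1-t^n)^{-\ve_n}$ for even $n$. Theorem~\ref{thm1} gives
\[
\ve_n(S)=\ve_n(S_1)+\ve_n(S_2)-\ve_n(R)+c_n+c_{n-1}\,,
\]
with $c_n=0$ for $n$ even or large.
\end{proof}

When $C=C^1$ the product equals $(1-t)^{-d}$; with Corollary~\ref{cor:almostsmall}, this completes the proof of Theorem~\ref{thm2}. In general the product equals $1$ exactly when $C=0$. So the equality of Poincar\'e series asked about in \cite[Question~5.3]{FGJPP} is equivalent to the bijectivity of $\sigma$.

\begin{corollary}
The natural map
\[
\Tor^{S_1}(k,k)\otimes_{\Tor^R(k,k)}\Tor^{S_2}(k,k)\longrightarrow\Tor^S(k,k)
\]
is injective, and it is bijective if and only if $C=0$.
\end{corollary}

\begin{proof}
We use the notation of Section~\ref{sec:main}. The source is the quotient $k\otimes_S(B\otimes_DA)$ of $k\otimes_SB$, where $D$ acts on $A$ through the multiplication $\mu$, and the target is $k\otimes_SG$. The kernel of $k\otimes_SB\to k\otimes_SG$ is generated by $f(\Lambda'_{>0})$. These elements already vanish in the source, since $\mu(\Lambda'_{>0})\subseteq\m A$ by \ref{c:closure}(b). So the map is injective. Its image $k\otimes_S\ov B$ is the whole target exactly when $Y$ is empty, that is, when $C=0$.
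\end{proof}

\end{document}
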